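\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\sfl}[1]{\mathrm{sf}\{#1\}}

\begin{document}
\title{Divisibility of Spectral Flow and Scalar Curvature Rigidity in Higher Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goette and Semmelmann proved that a closed manifold with nonnegative curvature operator and nonzero Euler characteristic is area-extremal for scalar curvature. On spheres of dimension $4k+3$ their Dirac operator has neither an integer index nor a mod $2$ index. We prove their estimate and its rigidity statement, for maps of odd degree, for every nonnegatively curved odd-dimensional sphere immersed in a Euclidean space with flat normal bundle. The codimension is arbitrary. If the curvature operator is positive, flatness can be replaced by an explicit bound on the curvature of the normal bundle. The proof rests on a congruence for the spectral flow of a path of twisted Dirac operators whose endpoints are not gauge equivalent.
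\end{abstract}

\section{Introduction}
Llarull's theorem \cite{Ll} says that one cannot enlarge the round sphere and increase its scalar curvature at the same time. Goette and Semmelmann \cite{GS} extended it as follows. We write $k^{TM}$ for the scalar curvature of $M$, and we call a smooth map $f$ \emph{area-nonincreasing} if $|f_*v\wedge f_*w|\leqslant|v\wedge w|$ for all tangent vectors $v,w$.

\begin{thm}[Goette--Semmelmann]\label{thm:GS}
Let $M$ and $(X,g)$ be closed connected Riemannian spin manifolds of the same dimension. Suppose that $X$ has nonnegative curvature operator and that $\chi(X)\neq0$. If $f:M\to X$ is area-nonincreasing, $\deg f\ne0$ and $k^{TM}\geqslant k^{TX}\circ f$, then $k^{TM}=k^{TX}\circ f$. If also $0<2\Ric<k^{TX}g$ on $X$, then $f$ is a Riemannian covering.
\end{thm}

It is an open problem whether the assumption $\chi(X)\neq0$ can be dropped. The basic case is a non-round metric on an odd-dimensional sphere. In dimension $4k+1$, two metrics on the sphere can be compared by means of the Kervaire semicharacteristic. A stabilization argument for dimension $4k+3$ was proposed in \cite{GS}, but Goette \cite[Section 2]{Go} later showed that the mod $2$ index it requires vanishes.

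Li, Su and Wang \cite{LSW} used spectral flow to treat odd-dimensional strictly convex hypersurfaces of Euclidean space; see also \cite{BZ}. Products with such hypersurfaces were handled by Lockman--Zeidler \cite{LZ} and Frenck--Schick--Sch\"onlinner \cite{FSS}. Sun--Sun \cite{SS} settled the case of compact semisimple Lie groups, and Cecchini--Lockman--Tony--Zeidler \cite{CLTZ} that of all compact symmetric spaces. The metrics on spheres of dimension $4k+3$ covered by these theorems all embed in codimension one.

This paper deals with higher codimension. Our first result allows any codimension and requires neither pinching nor strict positivity of the curvature.

\begin{thm}\label{thm:flat}
Let $(X,g)$ be diffeomorphic to $\mathbb S^n$, where $n\geqslant3$ is odd. Suppose that $X$ has nonnegative sectional curvature and admits an isometric immersion into some $\R^{n+p}$ with flat normal bundle. Let $M$ be a closed connected Riemannian spin $n$-manifold, and let $f:M\to X$ be an area-nonincreasing map of odd degree with $k^{TM}\geqslant k^{TX}\circ f$. Then $k^{TM}=k^{TX}\circ f$. If also $0<2\Ric<k^{TX}g$ on $X$, for instance if $X$ is positively curved, then $f$ is an isometry.
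\end{thm}

Taking $f=\mathrm{id}$, we see that these metrics are area-extremal. When the curvature operator $\Rm$ of $X$ is positive, the normal bundle need not be flat. Let $R^\perp$ be its curvature. In orthonormal tangent and normal frames, put
\[
|R^\perp|^2=\sum_{i<j,\ a<b}\ip{R^\perp(\epsilon_i,\epsilon_j)\xi_a,\xi_b}^2 .
\]

\begin{thm}\label{thm:curved}
Let $(X,g)$ be diffeomorphic to $\mathbb S^n$, where $n\geqslant3$ is odd, and isometrically immersed in $\R^{n+p}$ with $p\geqslant2$. Suppose that $\Rm\geqslant\kappa$ for a constant $\kappa>0$, and that one of the following holds on all of $X$:
\begin{enumerate}
\item[(i)] $|R^\perp|\leqslant(n-2)\kappa/\sqrt{p+3}$;
\item[(ii)] $p=2$ and $|\ip{R^\perp(v,w)\xi,\eta}|<n\kappa$ for all unit vectors $v,w,\xi,\eta$.
\end{enumerate}
Then every area-nonincreasing map $f:M\to X$ of odd degree from a closed connected Riemannian spin $n$-manifold with $k^{TM}\geqslant k^{TX}\circ f$ is an isometry.
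\end{thm}

In particular, any fixed bound on the second fundamental form is enough once the dimension is large.

\begin{cor}\label{cor}
Let $X$ be a sphere of odd dimension $n\geqslant 3$ immersed in $\R^{n+p}$, $p\geqslant 2$. Suppose that $\Rm\geqslant1$ and that the shape operators of all unit normal vectors have operator norm at most $\Lambda$. Then the conclusion of Theorem \ref{thm:curved} holds if $n\geqslant p^2(p+3)\Lambda^4+4$, and also if $p=2$ and $n>2\Lambda^2$.
\end{cor}

These results do not settle the general problem. We need the hypotheses on the normal bundle, and our method says nothing about maps of even degree.

From \cite{LSW} we take the technique of combining Getzler's spectral flow formula \cite{Ge} with the Lichnerowicz formula along a path of connections. For a hypersurface, that path joins two gauge equivalent flat connections and has spectral flow $\pm\deg f$. In higher codimension the corresponding path starts from $m$ copies of the spinor bundle of $X$, and the contributions of the copies cancel. We therefore use only half of the path. We show that its spectral flow is congruent to $\frac m2\deg f$ modulo $m$, and so cannot vanish if $\deg f$ is odd. Passing to residues when one end is an $m$-fold multiple is the idea behind the mod $k$ index theorem of Freed and Melrose \cite{FM}. Our residue is an analytic counterpart of Kervaire's generalized curvatura integra \cite{Ke}.

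Section 2 contains the algebraic preliminaries and the construction of the twisting bundle. In Section 3 we establish the congruence and prove Theorem \ref{thm:flat}. In Section 4 we deform the normal connection to a flat one, prove Theorem \ref{thm:curved} and Corollary \ref{cor}, and give examples.

\section{Algebraic preliminaries}

\subsection{Two-vectors and curvature operators}
Let $V$ be a Euclidean space with orthonormal basis $\{\epsilon_i\}$. We identify $V$ with its dual, and we declare the $\epsilon_i\wedge\epsilon_j$, $i<j$, to be orthonormal. We identify $\Lambda^2V$ with $\mathfrak{so}(V)$ by
\[
(v\wedge w)z=\ip{v,z}w-\ip{w,z}v .
\]
The curvature operator of $X$ is given by $R^{TX}(v,w)=-\Rm(v\wedge w)$. It is the identity on the unit sphere, and $2\tr\Rm=k^{TX}$.

Clifford multiplication is skew-adjoint and satisfies $c(v)^2=-|v|^2$. It extends to exterior forms by $c(\epsilon_{i_1}\wedge\dots\wedge\epsilon_{i_r})=c(\epsilon_{i_1})\cdots c(\epsilon_{i_r})$ for $i_1<\dots<i_r$. For $\beta\in\Lambda^2V$, the Clifford relations give
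\begin{equation}\label{square}
c(\beta)^2=-|\beta|^2+c(\beta\wedge\beta).
\end{equation}

Let $L:U\to V$ be a linear map between Euclidean $n$-spaces. We write $c$ and $\bar c$ for the Clifford multiplications of $U$ and $V$. Choose orthonormal bases with $Le_i=\mu_i\epsilon_i$ and $\mu_1\geqslant\dots\geqslant\mu_n\geqslant0$. Then $L$ is area-nonincreasing exactly when $\mu_i\mu_j\leqslant1$ for all $i\ne j$. The following estimate is from \cite{GS}.

\begin{lem}\label{lem:GS}
Let $Q\geqslant0$ be a symmetric endomorphism of $\Lambda^2V$ satisfying the first Bianchi identity. Put $Q_{ij}=\ip{Q(\epsilon_i\wedge\epsilon_j),\epsilon_i\wedge\epsilon_j}$. Then
\[
-\frac12\sum_{i<j}c(e_i)c(e_j)\otimes\bar c\big(Q(Le_i\wedge Le_j)\big)\geqslant-\frac14\sum_{i<j}(1+\mu_i^2\mu_j^2)\,Q_{ij}.
\]
If $L$ is area-nonincreasing, the right-hand side is at least $-\frac12\tr Q$.
\end{lem}

\begin{proof}
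Write $Q=\sum_a\beta_a\otimes\beta_a$. The Bianchi identity says that $\sum_a\beta_a\wedge\beta_a=0$. The operators $x_a=c(L^*\beta_a)\otimes1$ and $y_a=1\otimes\bar c(\beta_a)$ are skew-adjoint and commute, so $(x_a+y_a)^2\leqslant0$. By \eqref{square}, the left-hand side of the claimed inequality is
\[
-\frac12\sum_ax_ay_a\geqslant\frac14\sum_a(x_a^2+y_a^2)=-\frac14\sum_a\big(|L^*\beta_a|^2+|\beta_a|^2\big),
\]
and the last expression equals the right-hand side.
\end{proof}

\subsection{The invariant spinor}
Let $n$ be odd and let $\Delta$ be the complex spinor module of $\R^n$. As representations of $\mathrm{Spin}(n)$,
\begin{equation}\label{forms}
\Delta\otimes\Delta\cong\Lambda^{\mathrm{even}}\R^n\otimes\C;
\end{equation}
see \cite{LM}. Hence the invariant vectors in $\Delta\otimes\Delta$ form a line. Fix a unit vector $\psi_0$ in it.

\begin{lem}\label{lem:psi}
There is a sign $\varepsilon=\pm1$ such that, for every real symmetric matrix $h$,
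\[
\sum_{i,j}h_{ij}\,c(e_i)\otimes\bar c(e_j)\,\psi_0=\varepsilon(\tr h)\psi_0 .
\]
\end{lem}

\begin{proof}
For an orthonormal basis, put $c_i=c(e_i)\otimes1$ and $\bar c_i=1\otimes\bar c(e_i)$. The operator $\frac1n\sum_jc_j\bar c_j$ is independent of the basis and is invariant. It therefore multiplies $\psi_0$ by a scalar $\varepsilon$. Invariance of $\psi_0$ gives $(c_ic_j+\bar c_i\bar c_j)\psi_0=0$ for $i\neq j$. Applying $c_i\bar c_j$, we obtain $c_i\bar c_i\psi_0=c_j\bar c_j\psi_0$. Thus $c_i\bar c_i\psi_0=\varepsilon\psi_0$ for every $i$, and $\varepsilon^2=1$. Now choose a basis that diagonalizes $h$.
\end{proof}

\subsection{A vector bundle over $X$}
From now on, $X$ is a sphere of odd dimension $n\geqslant3$, isometrically immersed in $\R^{n+p}$. We denote its normal bundle, normal connection and second fundamental form by $\nu$, $\nabla^\perp$ and $\II$. Add a trivial line with unit section $\xi_0$, and set
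\[
N=\nu\oplus\R\xi_0,\qquad W=TX\oplus N .
\]
Every metric connection $B$ on $\nu$ is extended to $N$ by making $\xi_0$ parallel.

Let $\alpha$ be a symmetric $N$-valued $2$-tensor, and define $A_\xi$ by $\ip{A_\xi v,w}=\ip{\alpha(v,w),\xi}$. Then
\[
\nabla^{B,\alpha}_v(y+\xi)=\nabla^{TX}_vy+\alpha(v,y)+B_v\xi-A_\xi v
\]
is a metric connection on $W$. Suppose that $\alpha$ satisfies the Codazzi equation with respect to $B$. By the computation that yields the Gauss, Codazzi and Ricci equations, the curvature $R$ of $\nabla^{B,\alpha}$ preserves $TX$ and $N$, and
\begin{align*}
\ip{R(v,w)y,z}&=\ip{R^{TX}(v,w)y,z}-\ip{\alpha(w,y),\alpha(v,z)}+\ip{\alpha(v,y),\alpha(w,z)},\\
\ip{R(v,w)\xi,\eta}&=\ip{R^B(v,w)\xi,\eta}-\ip{[A_\xi,A_\eta]v,w}.
\end{align*}
We record $R$ as a pair $(Q,F)$, meaning that $R(v,w)=-Q(v\wedge w)+F(v,w)$ in $\Lambda^2TX\oplus\Lambda^2N$.

\begin{lem}\label{lem:curv}
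Let $s,t\in\R$.
\begin{enumerate}
\item[(a)] If $\alpha=s\,g\,\xi_0$ and $B$ is arbitrary, then $(Q,F)=(\Rm-s^2,\,R^B)$.
\item[(b)] If $\alpha=t\,\II+s\,g\,\xi_0$ and $B=\nabla^\perp$, then
\[
(Q,F)=\big((1-t^2)\Rm-s^2,\ (1-t^2)R^\perp\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The tensor $g\,\xi_0$ is parallel and orthogonal to $\II$, and $A_{\xi_0}=s\cdot\mathrm{id}$ commutes with every $A_\xi$. So its only effect is to subtract $s^2$ from $Q$. The tensor $\II$ is Codazzi for $\nabla^\perp$. Its contribution is proportional to $t^2$, and for $t=1$ it cancels $(\Rm,R^\perp)$ because $\R^{n+p}$ is flat.
\end{proof}

Both $TX$ and $N$ are spin, since $X$ is $2$-connected. Let $S_X$ and $\Sigma$ be their complex spinor bundles, and put
\[
E=S_X\otimes\Sigma,\qquad m=\operatorname{rank}\Sigma=2^{[(p+1)/2]}\geqslant2 .
\]
We write Clifford multiplication on $\Sigma$ as $\sqrt{-1}\,\gamma$. Thus $\gamma(\xi)$ is self-adjoint and $\gamma(\xi)^2=|\xi|^2$. On $E\oplus E$, the operators
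\[
\begin{pmatrix}0&\bar c(v)\\ \bar c(v)&0\end{pmatrix}\quad(v\in TX),\qquad
\begin{pmatrix}0&-\gamma(\xi)\\ \gamma(\xi)&0\end{pmatrix}\quad(\xi\in N)
\]
satisfy the Clifford relations of $W$. Restricting products of two of them to the first summand, we get a Lie algebra homomorphism $\sigma:\Lambda^2W\to\mathfrak u(E)$. For $v\perp w$ and $\xi\perp\eta$, it is given by
\begin{gather*}
\sigma(v\wedge w)=\tfrac12\bar c(v)\bar c(w),\qquad \sigma(v\wedge\xi)=\tfrac12\bar c(v)\otimes\gamma(\xi),\\
\sigma(\xi\wedge\eta)=-\tfrac12\gamma(\xi)\gamma(\eta).
\end{gather*}
Hence a metric connection on $W$ with curvature $R$ induces a unitary connection on $E$ with curvature $\sigma(R)$. The connection induced by $\nabla^{B,\alpha}$ is given by the spinorial Gauss formula (compare \cite{Ba}):
\begin{equation}\label{gauss}
\nabla^{S_X}_v\otimes1+1\otimes B_v+\frac12\sum_j\bar c(\epsilon_j)\otimes\gamma\big(\alpha(v,\epsilon_j)\big).
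\end{equation}
If $B$ is flat, then parallel frames identify $N$ with $X\times\R^{p+1}$ and $\Sigma$ with $X\times\C^m$, and $\gamma$ becomes constant.

\section{Proof of Theorem \ref{thm:flat}}
We first list the properties of a path of connections that the argument needs, so that it can be used again in Section 4. We then compute the spectral flow modulo $m$ and deduce the equality and rigidity statements. Throughout this section we assume $\Rm\geqslant0$.

\subsection{A family of Dirac operators}
Let $\{\nabla_u\}_{u\in[0,1]}$ be a path of metric connections on $W$, continuous in the $C^\infty$ topology. We use the same symbols for the induced connections on $E$, and write $R^E_u$ for their curvatures. Let $M$ be a closed connected Riemannian spin $n$-manifold and let $f:M\to X$ be smooth. Denote by $D^f_u$ the Dirac operator on $S_M\otimes f^*E$ defined by $f^*\nabla_u$. The Lichnerowicz formula reads
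\begin{equation}\label{lich}
(D_u^f)^2=\nabla^*\nabla+\frac{k^{TM}}4+c(f^*R^E_u),
\end{equation}
where
\[
c(f^*R^E_u)=\sum_{i<j}c(e_i)c(e_j)\otimes R^E_u(f_*e_i,f_*e_j).
\]
If $\nabla_u$ has curvature $(Q,F)$, the contribution of $Q$ to this term is the operator estimated in Lemma \ref{lem:GS}.

\begin{defi}\label{def:adm}
The path $\{\nabla_u\}$ is \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(A1)] For small $u$ one has $\nabla_u=\nabla^{B,u\alpha}$, where $B$ is flat and $\int_X\tr\alpha\ne0$. The integral is taken in a $B$-parallel frame of $N$.
\item[(A2)] The connection $\nabla_1$ is flat.
\item[(A3)] For each $u>0$ there is a continuous function $\delta_u\geqslant0$ on $X$, not identically zero, such that every area-nonincreasing map $f$ satisfies
\[
c(f^*R^E_u)\geqslant-\tfrac14(k^{TX}-\delta_u)\circ f .
\]
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:inv}
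Let $\{\nabla_u\}$ be admissible. If $f$ is surjective and area-nonincreasing, and $k^{TM}\geqslant k^{TX}\circ f$, then $D^f_u$ is invertible for every $u\in(0,1]$.
\end{lem}

\begin{proof}
If $D^f_u\phi=0$, then \eqref{lich} and (A3) give
\[
0\geqslant\int_M|\nabla\phi|^2+\tfrac14(\delta_u\circ f)|\phi|^2 .
\]
So $\phi$ is parallel and vanishes somewhere. Therefore $\phi=0$.
\end{proof}

\begin{prop}\label{prop:flat}
Under the hypotheses of Theorem \ref{thm:flat}, one has $\Rm\geqslant0$, and the path $\nabla_u=\nabla^{\nabla^\perp,\,u\II}$ is admissible.
\end{prop}

\begin{proof}
Since $R^\perp=0$, the shape operators commute. At each point they have a common orthonormal eigenbasis $\{\epsilon_i\}$. By the Gauss equation, $\Rm$ is diagonal in the basis $\{\epsilon_i\wedge\epsilon_j\}$, with sectional curvatures as eigenvalues. Thus $\Rm\geqslant0$. Moreover $k^{TX}\not\equiv0$, because a sphere carries no flat metric.

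By Lemma \ref{lem:curv}(b), the curvature of $\nabla_u$ is $((1-u^2)\Rm,0)$. This gives (A2), and Lemma \ref{lem:GS} gives (A3) with $\delta_u=u^2k^{TX}$.

To prove (A1), let $h_1,\dots,h_p$ be the components of $\II$ in a parallel orthonormal frame of $\nu$. They are Codazzi tensors, and
\[
k^{TX}=\sum_a\big((\tr h_a)^2-|h_a|^2\big).
\]
If $\int_X\tr\II$ were zero, Lemma \ref{lem:codazzi} below would give $\int_Xk^{TX}\leqslant0$, which is false.
\end{proof}

The missing inequality follows from the integration by parts used in the almost-Schur lemma of De Lellis and Topping \cite{DT}, which Perez \cite{Pe} applied to second fundamental forms.

\begin{lem}\label{lem:codazzi}
Let $h$ be a Codazzi tensor on a closed connected manifold with $\Ric\geqslant0$. If $\int\tr h=0$, then $\int\big((\tr h)^2-|h|^2\big)\leqslant0$.
\end{lem}

\begin{proof}
Put $q(h,h')=\int\big(\tr h\,\tr h'-\ip{h,h'}\big)$, and choose $\varphi$ with $\tr\nabla^2\varphi=\tr h$. The Codazzi equation makes $(\tr h)g-h$ divergence free, so $q(h,\nabla^2\varphi)=0$. Bochner's formula gives
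\[
q(\nabla^2\varphi,\nabla^2\varphi)=\int\Ric(\nabla\varphi,\nabla\varphi)\geqslant0 .
\]
Since $h-\nabla^2\varphi$ is trace free, it follows that
\[
q(h,h)\leqslant q(h-\nabla^2\varphi,h-\nabla^2\varphi)=-\int|h-\nabla^2\varphi|^2\leqslant0.\qedhere
\]
\end{proof}

\subsection{Spectral flow of the family modulo $m$}
The spectral flow \cite{APS,Ph} of a path of Dirac operators is the net number of eigenvalues that pass from $(-\infty,0)$ to $[0,\infty)$. With this convention it is defined even if the endpoints are not invertible. It is additive under direct sums and concatenation, and invariant under homotopies with fixed endpoints. It vanishes on constant paths and on paths of invertible operators.

We use Getzler's formula \cite[Theorem 2.8]{Ge} in the following form. For a smooth map $G:M\to U(l)$, the Dirac operators twisted by $d+u\,G^{-1}dG$, $0\leqslant u\leqslant 1$, have spectral flow
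\begin{equation}\label{getzler}
\int_M\widehat A(TM)\,\mathrm{ch}(G).
\end{equation}
Here $\mathrm{ch}(G)\in H^{\mathrm{odd}}(M;\R)$ is the odd Chern character, normalized so as to absorb the universal constants and signs. Unitary connections form an affine space, so any other path with the same endpoints has the same spectral flow.

\begin{prop}\label{prop:sf}
If $\{\nabla_u\}$ is admissible, then every smooth map $f:M\to X$ satisfies
\begin{equation}\label{cong}
\sfl{D^f_u:u\in[0,1]}\equiv\frac m2\deg f\pmod m .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: dependence on $f$.} By (A1), $(E,\nabla_0)$ is the direct sum of $m$ copies of $(S_X,\nabla^{S_X})$. Since $\widetilde K^0(\mathbb S^n)=0$ for odd $n$, the bundle $S_X\oplus\C^r$ is trivial for some $r$. Choose any path of unitary connections on it from a trivial connection to $\nabla^{S_X}\oplus d$.

On the bundle
\[
(S_X\oplus\C^r)\otimes\C^m=E\oplus\C^{rm},
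\]
follow $m$ copies of this path, and then follow $\nabla_u\oplus d$. By (A2), the combined path joins two flat connections. Since $X$ is simply connected, these are $d$ and $d+G^{-1}dG$ for some smooth map $G:X\to U(l)$.

The class $\mathrm{ch}(G)$ lies in $H^n(X;\R)$, because $X$ is a sphere. By \eqref{getzler}, the pullback of the combined path to $M$ has spectral flow $w\deg f$, where $w=\int_X\mathrm{ch}(G)$. Taking $f=\mathrm{id}$ shows that $w$ is an integer.

The first part of the path is a direct sum of $m$ identical paths, so its spectral flow is divisible by $m$. Along the second part, the operator on the summand $\C^{rm}$ is constant. Hence
\begin{equation}\label{step1}
\sfl{D^f_u}\equiv w\deg f\pmod m .
\end{equation}

\emph{Step 2: the value of $w$ modulo $m$.} Take $M=X$ and $f=\mathrm{id}$, and write $D_u=D^{\mathrm{id}}_u$. By Lemma \ref{lem:inv}, $D_u$ is invertible for $u>0$.

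By \eqref{lich} and Lemma \ref{lem:GS}, the kernel of $D_0$ consists of the parallel sections of $S_X\otimes S_X\otimes\C^m$. Parallel forms are harmonic, so the only parallel forms of even degree on $X$ are the constants. Thus \eqref{forms} gives
\[
\ker D_0=\psi_0\otimes\C^m .
\]
For small $u$, formula \eqref{gauss} shows that $D_u=D_0+uP$, where
\[
P=\frac12\sum_{i,j}c(\epsilon_i)\otimes\bar c(\epsilon_j)\otimes\gamma\big(\alpha(\epsilon_i,\epsilon_j)\big).
\]
Lemma \ref{lem:psi} gives $P(\psi_0\otimes z)=\frac\varepsilon2\psi_0\otimes\gamma(\tr\alpha)z$ for $z\in\C^m$. The $L^2$-compression of $P$ to $\ker D_0$ is therefore
\[
\frac\varepsilon2\gamma(H),\qquad\text{where}\quad H=\frac1{\operatorname{vol}X}\int_X\tr\alpha\in\R^{p+1}\setminus\{0\}.
\]

We have $\gamma(H)^2=|H|^2$. Since $p+1\geqslant2$, there is a unit vector $\eta\perp H$, and the invertible matrix $\gamma(\eta)$ anticommutes with $\gamma(H)$. So the compression has the eigenvalues $\pm|H|/2$, each with multiplicity $m/2$.

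By first-order perturbation theory \cite[Chapter VII]{Ka}, these numbers are the derivatives at $u=0$ of the $m$ eigenvalues of $D_u$ that start at zero. Exactly $m/2$ of those eigenvalues become negative, and no eigenvalue meets zero afterwards. Thus $\sfl{D_u}=-m/2$. Now \eqref{step1} gives $w\equiv m/2\pmod m$, and \eqref{cong} follows.
\end{proof}

\subsection{Existence of a harmonic spinor}

\begin{prop}\label{prop:ker}
Let $\{\nabla_u\}$ be admissible, and let $f$ be an area-nonincreasing map of odd degree with $k^{TM}\geqslant k^{TX}\circ f$. Then $\ker D^f_0\neq0$.
\end{prop}

\begin{proof}
The map $f$ is surjective, so $D^f_u$ is invertible for $u>0$ by Lemma \ref{lem:inv}. If $D^f_0$ were invertible too, the spectral flow would vanish. By \eqref{cong}, $m$ would then divide $\frac m2\deg f$, which is impossible for odd $\deg f$.
\end{proof}

\subsection{Rigidity}
The remaining argument is that of \cite{GS}. Together with Proposition \ref{prop:flat}, the next statement proves Theorem \ref{thm:flat}.

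\begin{prop}\label{prop:rigid}
Under the hypotheses of Proposition \ref{prop:ker}, one has $k^{TM}=k^{TX}\circ f$. If also $0<2\Ric<k^{TX}g$, then $f$ is an isometry.
\end{prop}

\begin{proof}
Let $0\ne\phi\in\ker D^f_0$. At each point, choose orthonormal bases with $f_*e_i=\mu_i\epsilon_i$ as in Section 2.1. Let $K_{ij}\geqslant0$ be the sectional curvature of the plane spanned by $\epsilon_i$ and $\epsilon_j$. The curvature of $\nabla_0$ is $(\Rm,0)$, so \eqref{lich} and Lemma \ref{lem:GS} give
\[
0\geqslant\int_M|\nabla\phi|^2+\frac14\Big(k^{TM}-k^{TX}\circ f+\sum_{i<j}(1-\mu_i^2\mu_j^2)K_{ij}\Big)|\phi|^2 .
\]
Hence $\phi$ is parallel and nowhere zero. It follows that $k^{TM}=k^{TX}\circ f$, and that $\mu_i\mu_j=1$ whenever $K_{ij}>0$.

Now assume $0<2\Ric<k^{TX}g$. If $\mu_1>1$, then $\mu_j<1$ for all $j\geqslant2$. This forces $K_{ij}=0$ for $i,j\geqslant2$, so $k^{TX}=2\Ric(\epsilon_1,\epsilon_1)$, a contradiction. Thus $\mu_1\leqslant1$. If $\mu_n<1$, then $K_{in}=0$ for all $i<n$, so $\Ric(\epsilon_n,\epsilon_n)=0$, again a contradiction.

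Therefore $f$ is a local isometry. Since $M$ is closed and connected and $X$ is simply connected, $f$ is an isometry.
\end{proof}

\section{Proof of Theorem \ref{thm:curved}: curved normal bundles}
We now assume $\Rm\geqslant\kappa>0$. Condition (A1) requires the path to start from a flat connection on $\nu$, whereas $\II$ is Codazzi for $\nabla^\perp$. We use the extra direction $\xi_0$ to lower the tangential curvature. This leaves room in the estimate to pass from one normal connection to the other.

\subsection{Deformation of the normal connection}
The next lemma is a parabolic form of the gap argument of Bourguignon and Lawson \cite{BL}. We use two standard facts about the Yang--Mills flow $\partial_\tau B=-d_B^*R^B$ on a closed manifold; see \cite[Section 6.3]{DK} and \cite[Section 2]{We}.
\begin{itemize}
\item For smooth initial data, a smooth solution exists for as long as its curvature stays bounded.
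\item If the curvature is uniformly bounded on $[0,\infty)$, then each of its covariant derivatives is uniformly bounded on $[1,\infty)$.
\end{itemize}

\begin{lem}\label{lem:YM}
Suppose that $K=\max_X|R^\perp|<(n-2)\kappa/2$. Then $\nabla^\perp$ can be joined to a flat connection by a $C^\infty$-continuous path of metric connections $B$ on $\nu$ with $|R^B|\leqslant K$.
\end{lem}

\begin{proof}
Run the Yang--Mills flow from $B_0=\nabla^\perp$, and let $F$ be the curvature of $B_\tau$. By the Bianchi identity, $\partial_\tau F=-(d_Bd_B^*+d_B^*d_B)F$. Since $\Rm\geqslant\kappa$, the Riemannian Weitzenb\"ock term on $2$-forms is at least $2(n-2)\kappa$ \cite{GM}. The Weitzenb\"ock formula for bundle-valued $2$-forms \cite{BL} therefore gives
\[
\tfrac12(\partial_\tau-\tr\nabla^2)|F|^2\leqslant-2(n-2)\kappa|F|^2+\Big|\sum_{i,j,l}\ip{[F_{li},F_{lj}],F_{ij}}\Big| ,
\]
where $F_{ij}=F(\epsilon_i,\epsilon_j)$.

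Let $\zeta\in\Lambda^2\R^p$ have normal form $\sum_a\lambda_a\,\xi_{2a-1}\wedge\xi_{2a}$. The nonzero eigenvalues of the skew-adjoint map $\operatorname{ad}\zeta$ have modulus $|\lambda_a\pm\lambda_b|$ with $a\ne b$, or $|\lambda_a|$. Hence $|[\zeta,\zeta']|\leqslant\sqrt2|\zeta||\zeta'|$. If $T$ is the symmetric matrix with entries $|F_{ij}|$, the cubic term is thus at most
\[
\sqrt2\,\tr T^3\leqslant\sqrt2\,(\tr T^2)^{3/2}=4|F|^3 .
\]
The maximum principle now yields
\[
|F|\leqslant Ke^{-b\tau},\qquad b=2(n-2)\kappa-4K>0 .
\]
So the flow exists for all time, and all covariant derivatives of $F$ stay bounded.

Landau's inequality along geodesics gives $\|\nabla\Phi\|_\infty^2\leqslant C\|\Phi\|_\infty\|\nabla^2\Phi\|_\infty$ for bundle-valued tensors $\Phi$, with $C$ independent of the metric connection. By induction, every covariant derivative of $F$ decays exponentially. The same then holds for $\partial_\tau B_\tau$ and its $B_\tau$-covariant derivatives.

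The $j$-th derivatives with respect to $B_0$ and $B_\tau$ differ by terms that involve at most $j-1$ derivatives of $B_\tau-B_0$. A second induction shows that $B_\tau$ converges in every $C^j$ as $\tau\to\infty$. The limit is flat, and we reparametrize $[0,\infty]$ as a compact interval.
\end{proof}

\begin{prop}\label{prop:normal}
Assume (i) or (ii) of Theorem \ref{thm:curved}. Then there are a constant $\delta\in(0,n(n-1)\kappa]$ and a $C^\infty$-continuous path of metric connections $B$ on $\nu$, from a flat connection $B^0$ to $\nabla^\perp$, along which
\begin{equation}\label{normalest}
\Big\|\sum_{i<j}c(e_i)c(e_j)\otimes\sigma\big(R^B(f_*e_i,f_*e_j)\big)\Big\|\leqslant\frac{n(n-1)\kappa-\delta}4
\end{equation}
for every area-nonincreasing map $f$.
\end{prop}

\begin{proof}
In case (i), Lemma \ref{lem:YM} applies because $\sqrt{p+3}>2$. We reverse the path it provides. For $\zeta$ in normal form as above,
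\[
\|\sigma(\zeta)\|\leqslant\tfrac12\sum_a|\lambda_a|\leqslant\tfrac12\sqrt{p/2}\,|\zeta| .
\]
Using $\mu_i\mu_j\leqslant1$ and the Cauchy--Schwarz inequality, we bound the left-hand side of \eqref{normalest} by
\[
\tfrac14\sqrt{p\,n(n-1)}\,|R^B|\leqslant\tfrac14(n-2)\sqrt{n(n-1)}\,\kappa<\tfrac14n(n-1)\kappa .
\]

In case (ii), the plane bundle $\nu$ is trivial, since $X$ is $2$-connected. Write $\nabla^\perp=d+\vartheta\otimes(\xi_1\wedge\xi_2)$, and take $B=d+\tau\vartheta\otimes(\xi_1\wedge\xi_2)$ for $0\leqslant\tau\leqslant1$. By compactness and (ii), there is a constant $K<n\kappa$ with the following property: at each point, $d\vartheta$ is a sum of $(n-1)/2$ decomposable $2$-forms of norm at most $K$. Their pullbacks are decomposable and again have norm at most $K$. By \eqref{square}, the left-hand side of \eqref{normalest} is at most
\[
\tfrac12\cdot\tfrac{n-1}2\,K<\tfrac14n(n-1)\kappa .\qedhere
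\]
\end{proof}

\subsection{A family of connections and its curvature}

\begin{prop}\label{prop:curved}
Under the hypotheses of Theorem \ref{thm:curved}, there is an admissible path.
\end{prop}

\begin{proof}
We concatenate three paths of connections $\nabla^{B,\alpha}$. In the estimates below, $f$ is any area-nonincreasing map.

\emph{First path.} Take $B=B^0$ and $\alpha=s\,g\,\xi_0$, where $s$ increases linearly from $0$ to $\sqrt\kappa$. Condition (A1) holds because $\tr(g\,\xi_0)=n\xi_0$ is parallel and nonzero. By Lemma \ref{lem:curv}(a) the curvature is $(\Rm-s^2,0)$, and $\Rm-s^2\geqslant0$. Lemma \ref{lem:GS} gives
\[
c(f^*R^E)\geqslant-\tfrac14\big(k^{TX}\circ f-n(n-1)s^2\big),
\]
which is (A3) for $s>0$.

\emph{Second path.} Keep $\alpha=\sqrt\kappa\,g\,\xi_0$, and move $B$ from $B^0$ to $\nabla^\perp$ as in Proposition \ref{prop:normal}. The curvature is $(\Rm-\kappa,R^B)$. Lemma \ref{lem:GS} and \eqref{normalest} give
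\begin{equation}\label{second}
c(f^*R^E)\geqslant-\tfrac14(k^{TX}\circ f-\delta).
\end{equation}

\emph{Third path.} Keep $B=\nabla^\perp$, and take
\[
\alpha=t\,\II+\sqrt{\kappa(1-t^2)}\;g\,\xi_0,\qquad0\leqslant t\leqslant1 .
\]
By Lemma \ref{lem:curv}(b), the curvature is $(1-t^2)(\Rm-\kappa,R^\perp)$. This is $1-t^2$ times the curvature at the end of the second path. Since $k^{TX}\geqslant n(n-1)\kappa\geqslant\delta$, inequality \eqref{second} continues to hold. Finally, the curvature vanishes at $t=1$, which is (A2).
\end{proof}

\subsection{Rigidity}

\begin{proof}[Proof of Theorem \ref{thm:curved}]
The sectional curvature of $X$ is positive and $n\geqslant3$, so $0<2\Ric<k^{TX}g$. The theorem follows from Propositions \ref{prop:curved} and \ref{prop:rigid}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $\kappa=1$. The Ricci equation reads
\[
\ip{R^\perp(v,w)\xi,\eta}=\ip{[A_\xi,A_\eta]v,w},
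\]
where $A_\xi$ now denotes the shape operator. For unit $\xi,\eta$, the commutator has operator norm at most $2\Lambda^2$. So (ii) holds if $p=2$ and $n>2\Lambda^2$.

In general,
\[
|R^\perp|^2\leqslant\binom p2\cdot\frac n2\cdot4\Lambda^4\leqslant np^2\Lambda^4 .
\]
Since $(n-2)^2\geqslant n(n-4)$, condition (i) holds once $n-4\geqslant p^2(p+3)\Lambda^4$.
\end{proof}

\subsection{Examples}
Confocal quadrics give examples in every codimension. Fix numbers
\[
\lambda_1<a_1<\lambda_2<a_2<\dots<\lambda_p<a_p<a_{p+1}<\dots<a_{n+p},
\]
and put $A=\operatorname{diag}(a_1,\dots,a_{n+p})$. Let $X$ be a component of
\[
\{x\in\R^{n+p}:\ip{(A-\lambda_b)^{-1}x,x}=1\ \text{ for }b=1,\dots,p\}.
\]
Eliminating $x_1^2,\dots,x_{p-1}^2$ exhibits $X$ as a graph over an ellipsoid in the last $n+1$ coordinates. So $X$ is a sphere.

Suppose that no coordinate of $x\in X$ vanishes. Then the equation $\ip{(A-z)^{-1}x,x}=1$ has $n$ further roots $z_i\in(a_{p+i-1},a_{p+i})$. The vectors $V_z=(A-z)^{-1}x$ belonging to the $n+p$ roots are mutually orthogonal, and
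\[
(A-\lambda_b)^{-1}V_{z_i}=\frac{V_{z_i}-V_{\lambda_b}}{z_i-\lambda_b}.
\]
Hence the $V_{z_i}$ diagonalize all shape operators of $X$, and
\[
K_{ij}=\sum_{b=1}^p\frac1{|V_{\lambda_b}|^2(z_i-\lambda_b)(z_j-\lambda_b)} .
\]
These numbers have a positive lower bound, and such points $x$ are dense in $X$. So $X$ has flat normal bundle and positive curvature operator. For odd $n\geqslant3$, Theorem \ref{thm:flat} applies to $X$, and Theorem \ref{thm:curved} applies to every immersion that is sufficiently $C^2$-close to it.

For $p\geqslant2$ and $n\geqslant5$, the manifold $X$ is not isometric to a Euclidean hypersurface. Indeed, the shape operator of such a hypersurface would be invertible and would preserve each plane spanned by two of the $V_{z_i}$. It would therefore be diagonal in this basis, which gives $K_{12}K_{34}=K_{13}K_{24}$. But by the Cauchy--Binet formula, $K_{12}K_{34}-K_{13}K_{24}$ is a positive multiple of $(z_1-z_4)(z_2-z_3)\neq0$.

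\end{document}
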